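\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}

\title[The Affine Isoperimetric Problem in Space Forms]{The Affine Isoperimetric Problem for Convex Hypersurfaces in Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Besau and Werner that geodesic balls are the only maximizers of the floating area among spherical convex bodies of given volume. The proof works in all dimensions, needs no symmetry, smallness or smoothness, and gives a stability estimate of optimal order. In hyperbolic space the corresponding statement is shown to be false for every volume, and a sharp weighted inequality is obtained in its place.
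\end{abstract}

\maketitle

\section{Introduction}

Let $N^{n+1}(K)$, $n\geq 1$, be the simply connected space form of sectional curvature $K=0$, $1$ or $-1$. By a convex body $E\subset N^{n+1}(K)$ we mean a compact geodesically convex set with interior points, which is required to lie in an open hemisphere when $K=1$. We study the problem of maximizing
\begin{equation}\label{eq1-1}
\A(E)=\int_{\partial E}\sigma_n(\kappa)^{\frac{1}{n+2}}\,dA
\end{equation}
among convex bodies of prescribed volume $|E|$. Here $\kappa=(\kappa_1,\ldots,\kappa_n)$ are the principal curvatures of $\partial E$, which exist almost everywhere by Alexandrov's theorem, and $\sigma_n(\kappa)=\kappa_1\cdots\kappa_n$ is the Gauss curvature.

In geodesic polar coordinates $(z,\rho)$, $z\in\Sph^n$, about a point $o$, the metric of $N^{n+1}(K)$ is
\[ d\rho^2+\phi^2(\rho)\,g_{\Sph^n}, \]
where $\phi(\rho)=\rho$, $\sin\rho$, $\sinh\rho$ for $\R^{n+1}$, $\Sph^{n+1}$, $\Hyp^{n+1}$ respectively. We write $\omega_n$ for the area of $\Sph^n$ and $B_R$ for a geodesic ball of radius $R$.

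In $\R^{n+1}$ the functional \eqref{eq1-1} is Blaschke's affine surface area. The affine isoperimetric inequality
\begin{equation}\label{eq1-2}
\A(E)^{n+2}\leq \omega_n^2\,\big((n+1)|E|\big)^n
\end{equation}
holds, with equality exactly for ellipsoids; see \cite{Petty, Lutwak, Hug, Schneider}.

For $K=\pm1$, Besau-Werner \cite{BW16, BW18} named $\A$ the floating area. Let $E_{[\delta]}$ be the floating body, which remains after all caps of volume $\delta$ are cut from $E$ by totally geodesic hypersurfaces. They proved that
\begin{equation}\label{eq1-3}
\lim_{\delta\to0}\,\delta^{-\frac{2}{n+2}}\big(|E|-|E_{[\delta]}|\big)=c_n\,\A(E)
\end{equation}
with a constant $c_n>0$. In \cite{BW16} they conjectured that in $\Sph^{n+1}$ the floating area is maximized, for given volume, by geodesic balls and by no other body. In \cite{BW18} they raised the same question for all space forms.

Two partial results are known to us. Basit-Hoehner-L\'angi-Ledford \cite{BHLL} confirmed the conjecture for centrally symmetric bodies in $\Sph^2$. They used a spherical Steiner symmetrization, which does not preserve convexity in higher dimensions. Besau-Werner \cite{BW24} proved the inequality, with a stability estimate, when $n\geq 2$ and the body lies within a certain distance, less than $\pi/2$ and depending on $n$, of its Gao-Hug-Schneider center \cite{GHS}.

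Our first result proves the conjecture in full. For a convex body $E$ let
\[ d(E)=\min\big\{\,|E\,\triangle\,B| \;:\; B \mbox{ is a geodesic ball with } |B|=|E|\,\big\}. \]

\begin{thm}\label{Theorem1-1}
Let $E$ be a convex body in $\Sph^{n+1}$, $n\geq1$, and let $|B_R|=|E|$. Then
\begin{equation}\label{eq1-4}
\A(E)\,\leq\,\A(B_R)\left(1-\frac{n}{4\pi}\Big(\frac{d(E)}{|\partial B_R|}\Big)^2\right).
\end{equation}
In particular $\A(E)\leq\A(B_R)$, with equality if and only if $E$ is a geodesic ball.
\end{thm}

The exponent $2$ in \eqref{eq1-4} is optimal, and the constant $n/(4\pi)$ is optimal up to a factor independent of $n$ (Remark \ref{Remark4-1}).

The $L_p$ floating areas of \cite{BW24} are the integrals
\[ \A_\alpha(E)=\int_{\partial E}\sigma_n(\kappa)^\alpha\,dA,\qquad \alpha=\frac{p}{n+1+p}. \]
Theorem \ref{Theorem1-1} is the case $p=1$. Combined with a known inequality for the total curvature, it determines the exponents $p>0$ for which balls are always maximizers.

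\begin{thm}\label{Theorem1-2}
Let $0<\alpha<1$. The inequality $\A_\alpha(E)\leq\A_\alpha(B_R)$, where $|B_R|=|E|$, holds for all convex bodies $E\subset\Sph^{n+1}$ if and only if $\alpha\geq\frac1{n+2}$. In this range equality holds only for geodesic balls.
\end{thm}

In hyperbolic space the answer to the question of Besau and Werner is negative, and the volume has to be replaced by a weighted volume.

\begin{thm}\label{Theorem1-3}
Let $n\geq1$.

\emph{(i)} For every $V>0$, the functional $\A$ is unbounded on convex bodies of volume $V$ in $\Hyp^{n+1}$. Moreover, every geodesic ball is a $C^\infty$ limit of convex bodies with the same volume and larger floating area.

\emph{(ii)} For every convex body $E\subset\Hyp^{n+1}$ and every point $o$,
\begin{equation}\label{eq1-5}
\A(E)^{n+2}\leq\omega_n^2\left(\int_E\big(n+1+(n+2)\sinh^2\rho\big)\,dV\right)^n,
\end{equation}
where $\rho$ is the distance to $o$. Equality holds if and only if $E$ is a geodesic ball centered at $o$.
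\end{thm}

Other weighted inequalities of affine isoperimetric type in $\Hyp^{n+1}$ were obtained by Hu-Li-Wan-Xu \cite{HLWX} for the smaller class of static convex domains.

Our starting point is the idea with which Sui \cite{Sui} treated the Dirichlet problem for prescribed curvature in the three space forms at once. After the change of variable $u=\phi'(\rho)/\phi(\rho)$, used for $K=0$ by Guan-Spruck \cite{GS93}, the second fundamental form of a radial graph is a multiple of $\nabla^2u+uI$ whatever the value of $K$. The ambient curvature is then only a parameter in the lower order factors, and Euclidean results can be carried over to $K\neq0$. For the exponent $\frac1{n+2}$ these factors do not involve $\nabla u$, and we obtain
\begin{equation}\label{eq1-6}
\A(E)^{n+2}\leq\omega_n^2\left(\int_E\big(n+1-(n+2)K\phi^2(\rho)\big)\,dV\right)^n
\end{equation}
for a suitable center $o$. This is \eqref{eq1-2} for $K=0$ and \eqref{eq1-5} for $K=-1$. For $K=1$ the weight decreases on the whole hemisphere, which gives Theorem \ref{Theorem1-1}.

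The change of variable is the polar form of the projective model, which was already used in \cite{GHS, BW16, BW18, BW24}. The argument of \cite{BW24} also rests on H\"older's inequality and the Blaschke-Santal\'o inequality, as does a classical proof of \eqref{eq1-2}. The new step is to make the Euclidean volume of the projected body a separate factor in H\"older's inequality. It then cancels against the volume of the polar body and never has to be compared with $|E|$. This is why no restriction on the size of $E$ appears.

The paper is arranged in the following way. In section 2 we rewrite \eqref{eq1-1} in terms of $u$. Section 3 contains the proof of \eqref{eq1-6}. The sphere is treated in section 4 and hyperbolic space in section 5. A second variation formula is verified in the Appendix.

\section{Convex radial graphs in space forms}

Let $E$ be a convex body. We call a point $o$ admissible if it is an interior point of $E$ and, when $K=1$, $E$ lies in the open hemisphere centered at $o$. In polar coordinates about such a point,
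\[ \partial E=\{(z,\rho(z))\,:\,z\in\Sph^n\}. \]
We denote by $\nabla$ the connection of $\Sph^n$ and compute in a local orthonormal frame. In integrals over $\Sph^n$, the functions $\phi$ and $\phi'$ are evaluated at $\rho(z)$.

\subsection{Change of variable}

Following \cite{Sui}, set
\begin{equation}\label{eq2-1}
u=\frac{\phi'(\rho)}{\phi(\rho)},\qquad W[u]=\{\nabla_{ij}u+u\,\delta_{ij}\}.
\end{equation}
Since $\phi'^2+K\phi^2=1$ and $\phi''=-K\phi$, we have
\begin{equation}\label{eq2-2}
u^2+K=\phi^{-2},\qquad du=-\phi^{-2}\,d\rho.
\end{equation}
Suppose first that $\rho\in C^2$, and let $w=\sqrt{1+\phi^2|\nabla u|^2}$. The induced metric and the second fundamental form of $\partial E$ are
\[ g_{ij}=\phi^2\delta_{ij}+\rho_i\rho_j=\phi^2\big(\delta_{ij}+\phi^2u_iu_j\big), \]
\[ h_{ij}=\frac1w\Big(-\nabla_{ij}\rho+\frac{2\phi'}{\phi}\rho_i\rho_j+\phi\phi'\delta_{ij}\Big)=\frac{\phi^2}{w}\big(\nabla_{ij}u+u\,\delta_{ij}\big). \]
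Thus $\det g=\phi^{2n}w^2$, and
\begin{equation}\label{eq2-3}
\sigma_n(\kappa)=\frac{\det W[u]}{w^{n+2}},\qquad dA=\phi^n\,w\,dz.
\end{equation}

\subsection{Reformulation of \eqref{eq1-1} under transformation \eqref{eq2-1}}

Now let $E$ be an arbitrary convex body. The central projection
\[ P(z,\rho)=\frac{\phi(\rho)}{\phi'(\rho)}\,z\in\R^{n+1} \]
takes geodesics to straight lines. Hence $P(E)$ is a Euclidean convex body with radial function $1/u$, and $u$ is the support function of its polar body
\begin{equation}\label{eq2-4}
L=P(E)^\circ=\{y\in\R^{n+1}\,:\,x\cdot y\leq1\mbox{ for all }x\in P(E)\}.
\end{equation}
In particular $u$ is Lipschitz, and at almost every $z$ it has a second order Taylor expansion with $W[u]\geq0$. At these points the principal curvatures of $\partial E$ are those of an osculating $C^2$ graph. The map $z\mapsto(z,\rho(z))$ is bi-Lipschitz, so \eqref{eq2-3} holds almost everywhere. The powers of $w$ cancel in \eqref{eq1-1}, and we obtain
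\begin{equation}\label{eq2-5}
\A(E)=\int_{\Sph^n}\big(\det W[u]\big)^{\frac1{n+2}}\,\phi^n\,dz=\int_{\Sph^n}\frac{(\det W[u])^{\frac1{n+2}}}{(u^2+K)^{n/2}}\,dz.
\end{equation}
For a geodesic ball this gives
\begin{equation}\label{eq2-6}
\A(B_R)^{n+2}=\omega_n^2\,\big(\omega_n\,\phi^{n+1}(R)\,\phi'(R)\big)^n.
\end{equation}

The role of the sign of $K$ can already be seen near a ball. We write $\langle f\rangle$ for the mean value of a function $f$ on $\Sph^n$.

\begin{lemma}\label{Lemma2-1}
Let $R>0$, with $R<\pi/2$ if $K=1$. Put $c=\phi'(R)/\phi(R)$ and $Y=z_1z_2$. For small $\epsilon$ there is a number $s(\epsilon)=O(\epsilon^2)$ such that $u=c\,(1+\epsilon Y+s(\epsilon))$ defines a smooth convex body $E_\epsilon$ with $|E_\epsilon|=|B_R|$, and
\[ \A(E_\epsilon)=\A(B_R)\Big(1-nK\phi^2(R)\,\langle Y^2\rangle\,\epsilon^2+O(\epsilon^3)\Big). \]
\end{lemma}

The computation is given in the Appendix.

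\section{Integral estimates}

We use two facts about a convex body $M\subset\R^{n+1}$ with support function $v>0$. First, $\det W[v]$ is the density of the absolutely continuous part of the surface area measure $S_M$, and $\int v\,dS_M=(n+1)|M|$; see \cite{Hug, Schneider}. Together with integration in polar coordinates, this gives
\begin{equation}\label{eq3-1}
\int_{\Sph^n}v\,\det W[v]\,dz\leq(n+1)|M|,\qquad \int_{\Sph^n}v^{-(n+1)}\,dz=(n+1)|M^\circ|.
\end{equation}
The second fact is the Blaschke-Santal\'o inequality (see \cite{Petty} and \cite[Section 10.5]{Schneider}): if the centroid of $M$ or of $M^\circ$ is the origin, then
\begin{equation}\label{eq3-2}
(n+1)^2\,|M|\,|M^\circ|\leq\omega_n^2,
\end{equation}
and equality holds only if $M$ is an ellipsoid centered at the origin.

\subsection{The weighted inequality}

\begin{prop}\label{Prop3-1}
Let $o$ be admissible for $E$, and let $L$ be given by \eqref{eq2-4}. Suppose that $a$ is an interior point of $L$ such that

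\emph{(a)} the centroid of $L-a$ or of $(L-a)^\circ$ is the origin;

\emph{(b)} $\int_{\Sph^n}(a\cdot z)\,\phi^{n+2}\,dz=0$.

\noindent Then \eqref{eq1-6} holds. If it is an equality, then $E$ is a geodesic ball centered at $o$.
\end{prop}

\begin{proof}
Let $v=u-a\cdot z>0$ be the support function of $M=L-a$. Then $W[v]=W[u]$, and the integrand in \eqref{eq2-5} can be written as
\[ \big(\det W[u]\big)^{\frac1{n+2}}\phi^n=\big(v\det W[v]\big)^{\frac1{n+2}}\,\big(v^{-(n+1)}\big)^{\frac1{n+2}}\,\big(v\,\phi^{n+2}\big)^{\frac n{n+2}}. \]
The three outer exponents add up to $1$. By H\"older's inequality, \eqref{eq3-1} and \eqref{eq3-2},
\begin{equation}\label{eq3-3}
\begin{aligned}
\A(E)^{n+2}&\leq(n+1)^2\,|M|\,|M^\circ|\,\Big(\int_{\Sph^n}v\,\phi^{n+2}\,dz\Big)^n\\
&\leq\omega_n^2\,\Big(\int_{\Sph^n}v\,\phi^{n+2}\,dz\Big)^n.
\end{aligned}
\end{equation}
By (b) we may replace $v$ with $u$ in the last integral. Now $u\,\phi^{n+2}=\phi^{n+1}\phi'$ and
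\[ \big(\phi^{n+1}\phi'\big)'=\big((n+1)\phi'^2-K\phi^2\big)\phi^n=\big(n+1-(n+2)K\phi^2\big)\phi^n. \]
Since $dV=\phi^n\,d\rho\,dz$, it follows that
\begin{equation}\label{eq3-4}
\int_{\Sph^n}\phi^{n+1}\phi'\,dz=\int_E\big(n+1-(n+2)K\phi^2\big)\,dV.
\end{equation}
This proves \eqref{eq1-6}.

Suppose that equality holds. Then $M$ is an ellipsoid centered at the origin, so $v$ is even. Equality in H\"older's inequality shows that the continuous functions $v^{-(n+1)}$ and $v\phi^{n+2}$ are proportional, that is, $v\phi$ is constant. Since $\phi$ is strictly increasing on the range of $\rho$, the functions $\rho$ and $u$ are even. Hence $a\cdot z=u-v$ is even, and $a=0$. Therefore $\phi'(\rho)=u\phi=v\phi$ is constant. For $K=\pm1$ this means that $\rho$ is constant.
\end{proof}

The equality statement of Proposition \ref{Prop3-1} is meant, and will be used, only for $K=\pm1$. For $K=0$ the last step gives nothing, in agreement with the equality case of \eqref{eq1-2}.

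\subsection{Choice of the center}

In the sphere we satisfy (b) by arranging that $a=0$. The point which achieves this is the center of Gao-Hug-Schneider \cite{GHS}. We include the short proof of its existence.

\begin{lemma}\label{Lemma3-2}
Every convex body $E\subset\Sph^{n+1}$ has an admissible point $o$ for which the centroid of $P(E)$ is the origin.
\end{lemma}

\begin{proof}
Let $C\subset\R^{n+2}$ be the convex cone over $E$. The set
\[ U=\{o\in\Sph^{n+1}\,:\,x\cdot o>0\mbox{ for all }x\in E\} \]
is open and nonempty. For $o\in\overline U$ define
\[ I(o)=\int_E(x\cdot o)^{-(n+2)}\,dV(x)=(n+2)\,\big|\{y\in C\,:\,y\cdot o\leq1\}\big|. \]
If $o\in\partial U$, then $y\cdot o$ vanishes on a ray of $C$. The convex set on the right then contains a ball and a ray, so $I(o)=\infty$. By Fatou's lemma $I$ tends to infinity at $\partial U$, and thus it has a minimum point $o\in U$. At this point
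\[ \int_E\Big(\frac{x}{x\cdot o}-o\Big)(x\cdot o)^{-(n+2)}\,dV(x)=0. \]
The central projection about $o$ is $P(x)=x/(x\cdot o)-o$, and its Jacobian is $(x\cdot o)^{-(n+2)}$. Hence the centroid of $P(E)$ is the origin. The centroid of a convex body is an interior point, so $o$ is admissible.
\end{proof}

In hyperbolic space we choose $o$ so that (b) holds for every $a$.

\begin{lemma}\label{Lemma3-3}
Let $E\subset\Hyp^{n+1}$ be a convex body. The function
\[ Q(o)=\int_E\sinh^2\big(\mathrm{dist}(o,x)\big)\,dV(x) \]
attains its minimum. Every minimum point is admissible and satisfies
\[ \int_{\Sph^n}z\,\phi^{n+2}\,dz=0. \]
\end{lemma}

\begin{proof}
The function $Q$ is smooth and tends to infinity as $o$ leaves compact sets. In polar coordinates about a minimum point $o$, the vanishing of its gradient reads
\begin{equation}\label{eq3-5}
\int_E z\,\sinh\rho\,\cosh\rho\,dV=0.
\end{equation}
If $o$ were not an interior point, $E$ would lie on one side of a totally geodesic hypersurface through $o$. Then $z\cdot e>0$ almost everywhere in $E$ for some unit vector $e$, contradicting \eqref{eq3-5}. So $o$ is admissible, and integrating \eqref{eq3-5} in $\rho$ gives the last assertion.
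\end{proof}

\section{The isoperimetric problem in $\Sph^{n+1}$}

\begin{proof}[Proof of Theorem \ref{Theorem1-1}]
Take $o$ from Lemma \ref{Lemma3-2} and center $B=B_R$ at $o$. Then $\rho<\pi/2$ on $E$, and $R<\pi/2$. Since $L^\circ=P(E)$, Proposition \ref{Prop3-1} applies with $a=0$. Put
\[ S=|\partial B|=\omega_n\sin^nR,\qquad J=\int_E\sin^2\rho\,dV-\int_B\sin^2\rho\,dV. \]
Using $|E|=|B|$, and \eqref{eq3-4} for $B$, we find
\[ \int_E\big(n+1-(n+2)\sin^2\rho\big)\,dV=S\sin R\cos R-(n+2)J. \]
Thus \eqref{eq1-6} and \eqref{eq2-6} give
\begin{equation}\label{eq4-1}
\Big(\frac{\A(E)}{\A(B)}\Big)^{\frac{n+2}{n}}\leq1-\frac{(n+2)\,J}{S\sin R\cos R}.
\end{equation}

It remains to bound $J$ from below. The sets $E\setminus B$ and $B\setminus E$ have the same volume $m$, and $2m\geq d(E)$. Hence
\[ J=\int_{E\setminus B}(\sin^2\rho-\sin^2R)\,dV+\int_{B\setminus E}(\sin^2R-\sin^2\rho)\,dV. \]
The first integral is nonnegative. For $0\leq\rho\leq R$, concavity of the sine on $[0,\pi]$ gives $\sin(R+\rho)\geq\min\{\sin R,\sin2R\}\geq\sin R\cos R$, and therefore
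\[ \sin^2R-\sin^2\rho=\sin(R+\rho)\sin(R-\rho)\geq\frac2\pi\,\sin R\cos R\,(R-\rho). \]
The shell $\{R-t\leq\rho\leq R\}$ has volume at most $St$, so
\[ \int_{B\setminus E}(R-\rho)\,dV=\int_0^\infty\big|(B\setminus E)\cap\{\rho<R-t\}\big|\,dt\geq\int_0^{m/S}(m-St)\,dt=\frac{m^2}{2S}. \]
Consequently
\[ \frac{J}{S\sin R\cos R}\geq\frac{m^2}{\pi S^2}\geq\frac{d(E)^2}{4\pi S^2}. \]
We insert this in \eqref{eq4-1} and use $(1-x)^{\frac n{n+2}}\leq1-\frac{n}{n+2}\,x$ for $0\leq x\leq1$. This proves \eqref{eq1-4}.

If $\A(E)=\A(B)$, then $d(E)=0$. Two convex bodies which differ by a null set coincide, so $E$ is a geodesic ball.
\end{proof}

\begin{rem}\label{Remark4-1}
By \eqref{eq2-2}, the bodies $E_\epsilon$ of Lemma \ref{Lemma2-1} have radial function $R-\epsilon Y\sin R\cos R+O(\epsilon^2)$. A ball realizing $d(E_\epsilon)$ has its center within $O(\epsilon)$ of $o$, so its radial function is $R+b\cdot z+O(\epsilon^2)$ with $b=O(\epsilon)$. Adding an odd function to an even function cannot decrease its $L^1$ norm. Hence
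\[ \frac{d(E_\epsilon)}{|\partial B_R|}=|\epsilon|\,\langle|Y|\rangle\sin R\cos R+O(\epsilon^2). \]
Since $\langle Y^2\rangle=\frac1{(n+1)(n+3)}$ and $\langle|Y|\rangle=\frac2{\pi(n+1)}$, Lemma \ref{Lemma2-1} yields
\[ \lim_{\epsilon\to0}\Big(1-\frac{\A(E_\epsilon)}{\A(B_R)}\Big)\Big(\frac{|\partial B_R|}{d(E_\epsilon)}\Big)^2=\frac{\pi^2\,n\,(n+1)}{4(n+3)\cos^2R}. \]
Thus the exponent $2$ in \eqref{eq1-4} cannot be lowered for any $R$. Taking $R$ small, we also see that $n/(4\pi)$ cannot be replaced by $\pi^2n/4$.
\end{rem}

For Theorem \ref{Theorem1-2} we need the other endpoint $\alpha=1$, which is essentially known.

\begin{lemma}\label{Lemma4-2}
If $E\subset\Sph^{n+1}$ is a convex body and $|B_R|=|E|$, then $\A_1(E)\leq\A_1(B_R)$.
\end{lemma}

\begin{proof}
Suppose first that $\partial E$ is smooth with positive principal curvatures. For $n=1$ the Gauss-Bonnet formula gives $\A_1(E)=2\pi-|E|$, and there is nothing to prove. For $n\geq2$ define the quermassintegrals by
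\[ V_0=|\partial E|,\qquad V_1=\int_{\partial E}\sigma_1\,dA+n|E|,\qquad V_k=\int_{\partial E}\sigma_k\,dA+\frac{n-k+1}{k-1}\,V_{k-2}, \]
where $2\leq k\leq n$ and $\sigma_k$ is the $k$-th elementary symmetric function of $\kappa$. The Gauss-Bonnet-Chern formula states that $V_n=\omega_n$, so $\A_1=\omega_n-V_{n-2}/(n-1)$. For smooth strictly convex bodies in the sphere one has $V_k(E)\geq V_k(B_R)$ for $0\leq k\leq n-1$ when $|E|=|B_R|$. This is a consequence of the flow of Guan-Li \cite{GL15}; see Chen-Guan-Li-Scheuer \cite{CGLS}. The case $k=n-2$ is the assertion.

In general, choose an admissible point and extend $u$ to $\R^{n+1}$ with homogeneity one. Let $\eta_\delta$ be a standard radial mollifier, and set
\[ u_\delta(x)=\delta|x|+\int_{\R^{n+1}}u(x+|x|y)\,\eta_\delta(y)\,dy. \]
The integral is a smooth support function \cite[Section 3.4]{Schneider}, so $W[u_\delta]>0$. Moreover $u_\delta\to u$ uniformly on $\Sph^n$, and so the volumes of the corresponding smooth bodies tend to $|E|$.

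Let $z\in\Sph^n$ be a point where $u$ has a second order Taylor expansion. The $j$-th derivatives of the averaging kernel are $O(\delta^{-j})$ in $L^1$, and the Taylor remainder is $o(\delta^2)$ on its support. Therefore the derivatives of $u_\delta$ at $z$ up to order two converge to those of $u$. The lemma now follows from the smooth case, \eqref{eq2-3} and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem1-2}]
Let $\frac1{n+2}\leq\alpha<1$. Write $\alpha=\frac{t}{n+2}+(1-t)$ with $0<t\leq1$. By H\"older's inequality, Theorem \ref{Theorem1-1} and Lemma \ref{Lemma4-2},
\[ \A_\alpha(E)\leq\A(E)^t\,\A_1(E)^{1-t}\leq\A(B_R)^t\,\A_1(B_R)^{1-t}=\A_\alpha(B_R). \]
Equality forces $\A(E)=\A(B_R)$, and then $E$ is a geodesic ball.

Now let $0<\alpha<\frac1{n+2}$. Take an ellipsoid $M\subset\R^{n+1}$, centered at the origin, which has the volume of the unit ball but is not a ball. If $h$ is its support function, then its Gauss curvature at the point with normal $z$ is $h(z)^{n+2}$, and $\langle h^{-(n+1)}\rangle=1$. Since $(n+2)(1-\alpha)>n+1$ and $h$ is not constant, Jensen's inequality gives
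\[ \int_{\partial M}\sigma_n^\alpha\,dA=\int_{\Sph^n}h^{-(n+2)(1-\alpha)}\,dz>\omega_n. \]
Consider $E=P^{-1}(\tau M)\subset\Sph^{n+1}$. After rescaling by $1/\tau$, the spherical metric converges smoothly to the Euclidean one as $\tau\to0$. Hence $\A_\alpha(E)/\A_\alpha(B_R)$ tends to a limit greater than $1$, and the inequality fails for small $\tau$.
\end{proof}

We close this section with two geometric consequences. Let $D_N(E)$ be the expected volume of the part of $E$ which is not covered by the convex hull of $N$ independent uniform random points of $E$. Besau-Ludwig-Werner \cite{BLW} proved that, for every convex body in $\Sph^{n+1}$,
\begin{equation}\label{eq4-2}
\lim_{N\to\infty}N^{\frac2{n+2}}D_N(E)=\beta_n\,|E|^{\frac2{n+2}}\,\A(E),
\end{equation}
where $\beta_n>0$ depends only on $n$. Theorem \ref{Theorem1-1}, \eqref{eq1-3} and \eqref{eq4-2} give the following.

\begin{cor}
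Suppose that the convex body $E\subset\Sph^{n+1}$ is not a geodesic ball, and let $B$ be a geodesic ball with $|B|=|E|$. Then $|E_{[\delta]}|>|B_{[\delta]}|$ for all small $\delta>0$, and $D_N(E)<D_N(B)$ for all large $N$.
\end{cor}

\section{The isoperimetric problem in $\Hyp^{n+1}$}

\begin{proof}[Proof of Theorem \ref{Theorem1-3}]
(i) Let $T$ be the set of points within distance $r$ of a geodesic segment of length $\ell$. The distance to a convex set is a convex function on $\Hyp^{n+1}$, so $T$ is a convex body. It consists of a tube and two half balls, and
\[ |T|=\frac{\omega_{n-1}}{n}\,\ell\,\sinh^nr+|B_r|, \]
where $\omega_0=2$. For small $r$ choose $\ell$ so that $|T|=V$. The lateral boundary of the tube has area $\omega_{n-1}\,\ell\sinh^{n-1}r\cosh r$. Its principal curvatures are $\tanh r$ with multiplicity one and $\coth r$ with multiplicity $n-1$. Hence
\[ \A(T)\geq\omega_{n-1}\,\ell\,\sinh^{n-1}r\,\cosh r\,(\coth r)^{\frac{n-2}{n+2}}=n\,\big(V-|B_r|\big)(\coth r)^{\frac{2n}{n+2}}, \]
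which tends to infinity as $r\to0$. The second assertion is Lemma \ref{Lemma2-1} with $K=-1$.

(ii) The integral in \eqref{eq1-5} equals $(n+1)|E|+(n+2)Q(o)$. It therefore suffices to prove \eqref{eq1-5} when $o$ is a minimum point of $Q$, and equality can hold only at such a point. By Lemma \ref{Lemma3-3}, $o$ is then admissible, and condition (b) of Proposition \ref{Prop3-1} holds for every $a$. Let $a$ be the centroid of $L$, so that (a) holds too. Proposition \ref{Prop3-1} gives \eqref{eq1-5}, and shows that in the case of equality $E$ is a geodesic ball centered at $o$. Conversely, such balls give equality by \eqref{eq2-6} and \eqref{eq3-4}.
\end{proof}

\section{Appendix: Proof of Lemma \ref{Lemma2-1}}

\begin{proof}
Write $y=\epsilon Y+s$ and
\[ q=\frac{c^2}{c^2+K}=1-K\phi^2(R). \]
For $u=c(1+y)$, formula \eqref{eq2-2} gives
\begin{equation}\label{eq6-1}
\phi=\phi(R)\,\big(1+q(2y+y^2)\big)^{-1/2}.
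\end{equation}
Since $\phi^n\,d\rho=-\phi^{n+2}\,du$, the enclosed volume is
\[ |B_R|-\omega_n\,c\,\phi^{n+2}(R)\,\Big\langle y-\frac{(n+2)q}{2}\,y^2+O(|y|^3)\Big\rangle. \]
As $\langle Y\rangle=0$, the implicit function theorem provides
\begin{equation}\label{eq6-2}
s(\epsilon)=\frac{(n+2)q}{2}\,\langle Y^2\rangle\,\epsilon^2+O(\epsilon^3)
\end{equation}
for which the volume is $|B_R|$. For small $\epsilon$ the matrix $W[u]=c\,\big((1+s)I+\epsilon W[Y]\big)$ is positive definite, so $E_\epsilon$ is convex.

We have $\Delta Y=-2(n+1)Y$, and thus $\operatorname{tr}W[Y]=-(n+2)Y$. Put
\[ \sigma_2=\tfrac12\big((\operatorname{tr}W[Y])^2-|W[Y]|^2\big). \]
Bochner's formula on $\Sph^n$ gives
\begin{equation}\label{eq6-3}
\langle\sigma_2\rangle=\frac{n-1}{2}\,\big\langle Y\operatorname{tr}W[Y]\big\rangle=-\frac{(n-1)(n+2)}{2}\,\langle Y^2\rangle.
\end{equation}
The two factors of the integrand in \eqref{eq2-5} have the expansions
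\[ \Big(\frac{\det W[u]}{c^n}\Big)^{\frac1{n+2}}=1-\epsilon Y+\frac{n\,s}{n+2}+\epsilon^2\Big(\frac{\sigma_2}{n+2}-\frac{n+1}{2}\,Y^2\Big)+O(\epsilon^3) \]
and, by \eqref{eq6-1},
\[ \Big(\frac{\phi}{\phi(R)}\Big)^n=1-nq\,(\epsilon Y+s)+\frac{nq}{2}\big((n+2)q-1\big)\,\epsilon^2Y^2+O(\epsilon^3). \]
We multiply them and take the mean value. By \eqref{eq6-2}, the two terms containing $s$ cancel the $\epsilon^2Y^2$ term of the second expansion. By \eqref{eq6-3}, the $\epsilon^2$ term of the first expansion contributes $-n\langle Y^2\rangle\epsilon^2$. The product of the linear terms contributes $nq\langle Y^2\rangle\epsilon^2$. Therefore
\[ \frac{\A(E_\epsilon)}{\A(B_R)}=1+n(q-1)\,\langle Y^2\rangle\,\epsilon^2+O(\epsilon^3), \]
and $q-1=-K\phi^2(R)$.
\end{proof}

\end{document}
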